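\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Dp}{\mathrm{Dp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\sub}[2]{[#1\backslash #2]}
\newcommand{\LK}{\ensuremath{\mathbf{LK}}}
\newcommand{\dflt}{\mathsf{c}}
\newcommand{\Ask}{\mathsf{Ask}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Play}{\mathsf{Play}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\serve}{\mathsf{serve}}
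\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Expansion Trees with Cut in Simple Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller's expansion trees carry Herbrand's theorem over to simple type theory: a proof is determined, up to propositional reasoning, by the instances of its quantifiers. Several calculi add cuts to such proofs and eliminate them by operating on the instances alone. All of these calculi are first-order.

We prove cut-elimination for expansion proofs in the whole of simple type theory, with arbitrary cut formulas and end-sequents. The reduction substitutes witnesses for the eigenvariables of cuts and keeps the cuts until they are redundant. Every fair reduction sequence makes them redundant after finitely many steps. We also give an explicit terminating strategy that needs neither a translation to the sequent calculus nor a tautology test.

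The first-order normalization proof of Hetzl and Weller follows the $\varepsilon$-calculus, where equal formulas share one witness. We show that this principle fails in second-order logic. There is a proof from which no sequence of replacements of special constants by their witnesses produces a Herbrand disjunction.
\end{abstract}

\section{Introduction}

By Herbrand's theorem~\cite{Herbrand}, the validity of a first-order formula can be certified by finitely many of its instances. Miller~\cite{Miller} showed that the same is true in Church's simple type theory, provided that the instances are arranged in trees and may be arbitrary $\lambda$-terms. His expansion proofs correspond to cut-free sequent calculus proofs. They omit the propositional inferences and the inessential order of the others.

To see what a lemma contributes to the final witnesses, one would like to have cuts, and their elimination, on this level of abstraction. For prenex formulas this was achieved by the proof forests of Heijltjes~\cite{Heijltjes} and the Herbrand nets of McKinley~\cite{McKinley}. Hetzl and Weller~\cite{HW} added cuts to expansion trees themselves and proved weak normalization for all first-order formulas; see~\cite{AHW} for a simplified calculus. Other methods describe the resulting witnesses without rewriting the proof. Alcolei, Clairambault, Hyland and Winskel~\cite{ACHW} compose expansion trees as concurrent strategies, obtain a possibly infinite tree, and extract a finite one by compactness. Afshari, Hetzl and Leigh~\cite{AHL} use higher-order recursion schemes, which Enqvist-Pyk~\cite{Enqvist} relates to functional interpretation.

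These results concern first-order logic, although expansion trees were invented for type theory. For higher-order proofs one normalizes in a sequent or term calculus and reads off the expansion trees afterwards, as in~\cite{Ebner}. The obstacle is impredicativity. The termination proof of~\cite{HW} follows the first $\varepsilon$-theorem~\cite{HB} and lowers the rank of the cuts, but substitution for a predicate variable can raise this rank arbitrarily. Mints~\cite{Mints} discusses the corresponding difficulties for the $\varepsilon$-calculus.

In this paper we prove cut-elimination for expansion proofs in all finite types (Theorem~\ref{thm:wn}). The main reduction step replaces the eigenvariable on one side of a cut by a witness from the other side. A second step expands a pair of complementary leaves that a substitution has made non-atomic. We show that every fair sequence of these steps reaches a stage at which all cuts can be deleted, and we give a terminating procedure that finds the necessary steps. That cut-free proofs \emph{exist} is Takeuti's conjecture~\cite{Takeuti}, proved by Takahashi~\cite{Takahashi} and Prawitz~\cite{Prawitz}, and normalization of proof terms is due to Girard~\cite{GirardThesis}. What is new here is that the instances of an expansion proof, with no information on its propositional or sequential structure, generate a cut-free proof by substitution into each other.

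Our reduction departs from that of~\cite{HW} in two respects. First, a cut is kept after it has been used. The idea of passing through an infinite expansion comes from~\cite{ACHW}. Secondly, two expansions are not identified merely because a substitution has made their terms equal. Theorem~\ref{thm:special} shows that identification by formulas, as in the $\varepsilon$-calculus, can destroy a necessary witness. We do not decide whether the erasing steps of~\cite{HW} are weakly normalizing in higher types.

The termination proof uses Girard's reducibility candidates~\cite{GirardThesis}, arranged in pairs of a term and a value as in~\cite{Takahashi,Prawitz}. The procedure is in the spirit of Coquand's debates~\cite{Coquand}, the polarized treatment of classical cuts in~\cite{GirardLC,DJS} and Krivine's realizability~\cite{Krivine}.

\section{Expansion Trees}

Types are built from $\iota$ and $o$ by $\to$. Terms are simply typed $\lambda$-terms over the logical constants $\neg$, $\lor$, $\exists_\sigma$ and a countable set of non-logical constants. Among the latter we fix a \emph{default constant} $\dflt$ of each type. We identify terms that are equal modulo $\beta\eta$ and $\neg\neg A=A$, and represent them by long normal forms without double negations. No extensionality or choice axioms are assumed.

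A formula is a term of type $o$. We write $\dual{A}$ for $\neg A$ and define $\land$ and $\forall$ by duality. An \emph{atom} is a formula $h\,t_1\ldots t_k$, where $h$ is a variable or a non-logical constant. Every formula is exactly one of the following: a literal, a disjunction, a conjunction, an existential formula or a universal formula. Atoms, disjunctions and existential formulas are \emph{positive}.

Fix a sequent $\Gamma=A_1,\ldots,A_n$ of closed formulas. We describe a tree by the set of its paths and name each eigenvariable after the path that leads to it. This takes the place of the renaming and merging of~\cite{HW}.

\begin{definition}
\emph{Positions} $p$, their \emph{shallow formulas} $\Sh(p)$ and \emph{eigenvariables} are defined by simultaneous induction. The free variables of all terms below are eigenvariables. A \emph{move} is a pair $m=(\ell,t)$ of a \emph{label} $\ell\in\mathbb{N}$ and a term $t$.
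\begin{enumerate}
\item The \emph{end roots} $1,\ldots,n$ are positions with $\Sh(i)=A_i$.
\item For a label $\ell$ and a formula $A$, the \emph{cut roots} $[\ell,A]^+$ and $[\ell,A]^-$ are positions with the formulas $A$ and $\dual{A}$.
\item If $\Sh(p)$ is $B_0\lor B_1$ or $B_0\land B_1$, then $p0$ and $p1$ are positions with $\Sh(pi)=B_i$.
\item If $\Sh(q)=\forall x\,B$, then $\alpha_q$ is an eigenvariable of the type of $x$. We call $g_q=(0,\alpha_q)$ the \emph{generic move} of $q$.
\item If $\Sh(p)$ is $\exists x\,B$ or $\forall x\,B$ and $m=(\ell,t)$ with $t$ of the type of $x$, then $p\cdot m$ is a position with the formula $B\sub{x}{t}$. If $p$ is universal and begins with an end root, only $m=g_p$ is allowed.
\end{enumerate}
\end{definition}

A position is called universal, existential, and so on, if its formula is. It is an \emph{end position} or a \emph{cut position} according to its root. Changing the sign of the root of a cut position $p$ gives its \emph{dual} $p^\bot$, and $\Sh(p^\bot)=\dual{\Sh(p)}$. The eigenvariables of cut positions are the \emph{cut variables}.

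The relation ``occurs in'' is understood hereditarily. The prefixes and terms of a position occur in it, and $q$ occurs in $\alpha_q$. Proper occurrence is well-founded. An expression is \emph{ground} if no cut variable occurs in it.

\begin{definition}
A \emph{link} is a pair $\{p,q\}$ of positions with dual formulas. An \emph{expansion pre-proof} $\calP$ is a finite set of positions and links that contains the end roots, the positions of its links, and the prefixes of its positions. A \emph{witness} of $\calP$ is a position $p\cdot m\in\calP$ with $p$ existential. A \emph{cut} of $\calP$ is a pair of dual cut roots of which at least one is in $\calP$. The \emph{deep formula} of an arbitrary position $p$ is
\[
\Dp_\calP(p)=
\begin{cases}
\Sh(p) & \text{if $\Sh(p)$ is a literal,}\\
\Dp_\calP(p0)\circ\Dp_\calP(p1) & \text{if $\Sh(p)=B_0\circ B_1$ with $\circ\in\{\lor,\land\}$,}\\
\Dp_\calP(p\cdot g_p) & \text{if $p$ is universal,}\\
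\bigvee_{p\cdot m\in\calP}\Dp_\calP(p\cdot m) & \text{if $p$ is existential.}
\end{cases}
\]
The sequent $\Dp(\calP)$ consists of $\Dp_\calP(1),\ldots,\Dp_\calP(n)$ and of $\Dp_\calP(p)\land\Dp_\calP(p^\bot)$ for each cut $\{p,p^\bot\}$. We call $\calP$ an \emph{expansion proof} if $\Dp(\calP)$ is a tautology, and \emph{cut-free} if it has no cuts.
\end{definition}

The recursion terminates because $\calP$ is finite and the number of connectives and quantifiers decreases outside $\calP$. An empty disjunction is false. If $\calP\subseteq\calQ$, then $\Dp_\calP(p)$ implies $\Dp_\calQ(p)$.

Universal cut positions may have non-generic children so that they can hold the copies made during reduction. The input of the reduction has no such copies.

\begin{definition}
An expansion pre-proof $\calP$ is \emph{plain} if it satisfies the following conditions.
\begin{enumerate}
\item It contains both roots of each of its cuts, both children of each of its disjunctions and conjunctions, and the generic child and no other child of each of its universal positions. It contains $q$ whenever $\alpha_q$ occurs in it.
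\item Different cuts have different labels. Different witnesses with the same parent have different labels.
\item Its links are all pairs of its \emph{leaves}, that is, positions whose formula is a literal, that have dual formulas.
\end{enumerate}
\end{definition}

The expansion proofs of~\cite{HW}, with typed terms allowed, are plain expansion proofs in another notation. Number the cuts and the $\exists$-expansions, and rename the eigenvariables by induction along the acyclic dependency relation. The links of a plain proof carry no additional information.

\begin{example}\label{ex:main}
Let $\Gamma=\dual{P}a,\ \dual{Q}b,\ \exists x\exists y\,(Px\land Qy)$. With $X$ and $Z$ of type $o$, put
\begin{align*}
M(X,Z,y)&=X\land\bigl((Z\land Py)\lor(\dual{Z}\land Qy)\bigr),\\
F&=\exists X\,\forall Z\,\exists y\,M(X,Z,y),\qquad T=\dual{F}.
\end{align*}
Assume $Pa$ and $Qb$. We prove $F$ by contradiction. If $T$ holds, take $X=T$; for any value $\zeta$ of $Z$, one of $a,b$ is a suitable $y$.

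We now use $F$ as a lemma. Let $\alpha$ be the given value of $X$. Choosing $Z=\alpha$ gives some $u$ with $Pu$, because $\alpha$ is true. Choosing $Z=T$ gives some $w$ with $Qw$, because $T$ is false. So $Pu\land Qw$.

The corresponding plain proof has one cut, with roots $p=[1,F]^+$ and $q=p^\bot$. Put $r=p\cdot(1,T)$. Its witnesses include
\[
r,\quad r\cdot g_r\cdot(1,a),\quad r\cdot g_r\cdot(2,b),\quad
q\cdot g_q\cdot(1,\alpha),\quad q\cdot g_q\cdot(2,T),\quad 3\cdot(1,u)\cdot(1,w).
\]
Here $\alpha=\alpha_q$ and $\zeta=\alpha_r$, and $u$ and $w$ are the eigenvariables of the fourth and the fifth position. Further witnesses come from expanding the axiom $F,\dual{F}$ down to literals.
\end{example}

\section{Basic Operations on Expansion Proofs}

\subsection{Substitution}

\begin{definition}
Let $q$ be a universal cut position and let $m=(\ell,t)$ be a move of the appropriate type. The substitution $\sigma=\sub{q}{m}$ is defined on eigenvariables, terms, positions and links by
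\[
\alpha_q\sigma=t,\qquad (q\cdot g_q)\sigma=q\cdot m,\qquad
\alpha_p\sigma=\alpha_{p\sigma}\quad\text{for }p\neq q.
\]
In all other cases $\sigma$ commutes with the constructors and leaves labels unchanged.
\end{definition}

An induction shows that $p\sigma$ is a position with $\Sh(p\sigma)=\Sh(p)\sigma$. For $p=q\cdot g_q$ this uses that $\alpha_q$ does not occur in $q$. Expressions in which $\alpha_q$ does not occur are unchanged. So $\sigma$ renames only the eigenvariables that depend on $\alpha_q$.

\subsection{Instances}

\begin{definition}
Let $\calP$ be plain. An \emph{assignment} $\mu$ maps some universal positions of $\calP$ to ground moves of the appropriate types. We require $q'\in\dom(\mu)$ whenever $\alpha_{q'}$ occurs in some $q\in\dom(\mu)$.

Let $x$ be a term, position or link of $\calP$ all of whose eigenvariables belong to positions in $\dom(\mu)$. Its \emph{instance} $x^\mu$ is obtained by replacing each generic step at a position $q$ by $\mu(q)$, and each remaining $\alpha_q$ by the term of $\mu(q)$. For end positions $q\in\dom(\mu)$ we require $\mu(q)=g_{q^\mu}$.
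\end{definition}

Instances are ground, and $\Sh(p^\mu)=\Sh(p)^\mu$. The next lemma says that they can be formed one variable at a time. It is the reason for having labels.

\begin{lemma}\label{lem:instance}
List the cut positions in $\dom(\mu)$ as $q_1,\ldots,q_k$, so that $\alpha_{q_j}$ occurs in $q_i$ only if $j<i$. Then
\[
x^\mu=x\sub{q_1^\mu}{\mu(q_1)}\cdots\sub{q_k^\mu}{\mu(q_k)}.
\]
\end{lemma}
\begin{proof}
Define $x^i$ like $x^\mu$, but make the replacements for $q_1,\ldots,q_i$ only. Every other $\alpha_p$ becomes $\alpha_{p^i}$, and every other generic step stays generic. Then $x^0=x$, $x^k=x^\mu$ and $q_{i+1}^i=q_{i+1}^\mu$.

The map $p\mapsto p^i$ is injective on $\calP$. Indeed, two different positions of a plain pre-proof differ in their length, in the number, label or sign of their root, in a step $0$ or $1$, or in the label of a step at an existential position. The map preserves each of these differences.

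Hence the variable of $q_{i+1}^\mu$ occurs in $x^i$ only as the image of $\alpha_{q_{i+1}}$. The moves inserted earlier are ground, so they are not affected by further substitutions. It follows that $x^i\sub{q_{i+1}^\mu}{\mu(q_{i+1})}=x^{i+1}$.
\end{proof}

\section{Expansion Proofs and Sequent Calculus}

We use the one-sided calculus {\LK} of~\cite{HW} with typed terms. Sequents are sets. The axioms are $\Delta,A,\dual{A}$ for atoms $A$, and the rules are
\[
\frac{\Delta,A\sub{x}{\beta}}{\Delta,\forall x\,A}\quad
\frac{\Delta,\exists x\,A,A\sub{x}{t}}{\Delta,\exists x\,A}\quad
\frac{\Delta,A\qquad\Delta,B}{\Delta,A\land B}\quad
\frac{\Delta,A,B}{\Delta,A\lor B}\quad
\frac{\Delta,A\qquad\Delta,\dual{A}}{\Delta}
\]
where $\beta$ does not occur in the conclusion of its rule. The two translations are those of~\cite{Miller,HW}.

\begin{theorem}[completeness]\label{thm:completeness}
Every {\LK}-proof of $\Gamma$ can be transformed into a plain expansion proof of $\Gamma$.
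\end{theorem}
\begin{proof}
Traverse the proof from the bottom up and give every formula of every sequent a position, starting with the end roots. Side formulas keep their positions, and auxiliary formulas receive children of the position of the main formula. Each cut and each $\exists$-inference receives a new label. Above a $\forall$-inference on a formula at position $q$, replace its eigenvariable by $\alpha_q$. Replace all other free variables by default constants. Collect these positions, and add the children and links that plainness requires. This gives $\calP$.

By induction from the axioms, the deep formulas of the positions of any sequent, together with the deep formulas of the cuts, form a tautology. For the end-sequent this is $\Dp(\calP)$.
\end{proof}

\begin{theorem}[soundness]\label{thm:soundness}
Every cut-free expansion proof of $\Gamma$ can be transformed into a cut-free {\LK}-proof of $\Gamma$.
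\end{theorem}
\begin{proof}
The positions visited in computing $\Dp_\calP(i)$ form an expansion tree of $A_i$ in Miller's sense. The eigenvariables of these trees are pairwise different and do not occur in $\Gamma$. Represent a $\forall$-expansion by its eigenvariable and an $\exists$-expansion by its witness. Then every edge of the dependency relation leads from an expression to one in which it occurs properly, so this relation is acyclic. Expansion trees with these properties and a tautological deep sequent can be sequentialized without cuts~\cite{Miller}. The construction for the present rules is given in~\cite[Section~4.2]{HW} and does not depend on the types of the terms.
\end{proof}

\section{Cut-Elimination}

\subsection{Cut-Reduction Steps}

\begin{definition}
There are three reduction steps on an expansion pre-proof $\calP$. Adding a position or a link includes adding the positions and prefixes it requires.
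\begin{description}
\item[Instantiation.] Let $q$ be a universal cut position, and let $q^\bot\cdot m\in\calP$ or $m=(0,\dflt)$. For a position or link $x\in\calP$, add $x\sub{q}{m}$.
\item[Link expansion.] Let $\{p,q\}\in\calP$. If $p$ is a disjunction, add the links $\{p0,q0\}$ and $\{p1,q1\}$. If $p$ is existential, add the link $\{p\cdot g_q,\ q\cdot g_q\}$.
\item[Deletion.] If $\Dp_\calP(1),\ldots,\Dp_\calP(n)$ is a tautology, remove all cut positions and links.
\end{description}
We write $\calP^\infty$ for the closure of $\calP$ under the first two steps. A sequence of such steps starting with $\calP$ is \emph{fair} if the union of its members is $\calP^\infty$.
\end{definition}

The first two steps map expansion proofs to expansion proofs, by the monotonicity of $\Dp$. Deletion yields a cut-free expansion proof, in which any remaining cut variables are ordinary free variables. A fair sequence is obtained by working in \emph{rounds}, each of which makes all of the finitely many additions available at its beginning.

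To compare this with~\cite{HW}, let $q$ be a cut root whose dual has the witnesses $q^\bot\cdot m_i$. Applying the substitutions $\sub{q}{m_i}$ to all of $\calP$ produces one copy of $\calP$ for each witness, and the copies share whatever does not depend on $\alpha_q$. The pairs $q^\bot\cdot m_i$, $q\cdot m_i$ play the role of the new cuts on the instances. Propositional cuts need no step of their own, since $pi$ and $p^\bot i$ are dual already. The default move corresponds to the copy in which the eigenvariable is left free. Link expansion is never applicable in a first-order proof.

\begin{example}\label{ex:reduction}
In Example~\ref{ex:main}, instantiate $q$ with $(1,T)$. This gives the witnesses $q_j=q\cdot(1,T)\cdot(j,T)$ for $j=1,2$, and the instance $P\alpha_{q_1}\land Q\alpha_{q_2}$ of the end-sequent. The two witnesses have the same term but remain different. Instantiating $r$ with $(1,T)$ and with $(2,T)$ gives $q_1^\bot\cdot(1,a)$ and $q_2^\bot\cdot(2,b)$. We can now instantiate $q_1$ with $(1,a)$ and $q_2$ with $(2,b)$. This produces $Pa\land Qb$, and deletion applies.
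\end{example}

\subsection{A Reduction Strategy}\label{sec:strategy}

Fix a plain pre-proof $\calP$. We describe a procedure that selects a finite part of $\calP^\infty$. It tries to refute $\calP$, one cut or witness at a time. An \emph{answer} for a position describes how to refute its formula, and a \emph{task} is a computation waiting for an answer. Both are finite syntactic objects, annotated with the ground position they are for.

\begin{definition}
An \emph{answer} for a ground position $p$ is a variable $\delta$ declared for $p$, or else has the following form:
\begin{enumerate}
\item $\star$, if $\Sh(p)$ is a literal;
\item $\pair{d_0,d_1}$ with $d_i$ an answer for $pi$, if $p$ is a disjunction;
\item $\pair{i,d}$ with $d$ an answer for $pi$, if $p$ is a conjunction;
\item $\pair{m,d}$ with $d$ an answer for the ground position $p\cdot m$, if $p$ is universal;
\item $\out$, if $p$ is an existential end position;
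\item $\serve\,K$ with $K$ a task for $p^\bot$, if $p$ is an existential cut position.
\end{enumerate}
A \emph{task} for $p$ is an expression $K=\lambda\delta.s$, where $\delta$ is declared for $p$ and $s$ is a state. We write $K(d)$ for $s\sub{\delta}{d}$, and omit the parentheses around a pair. The \emph{states} are:
\begin{itemize}
\item $\Ask(p,K)$, with $p$ an end position and $K$ a task for $p$;
\item $\Cut(p,K,K')$, with tasks $K$ for $p$ and $K'$ for $p^\bot$;
\item $\Play(p,m,d,K)$, with $p$ existential, $d$ an answer for $p$, and $K$ a task for $p\cdot m$;
\item $\Link(p,d,q,e)$, with $\{p,q\}$ a link and answers $d$ for $p$ and $e$ for $q$;
\item $\Run(h)$, with $h$ a history as defined below.
\end{itemize}
An expression is \emph{closed} if it has no free answer variable.
\end{definition}

We identify $\Cut(p,K,K')$ with $\Cut(p^\bot,K',K)$, and $\Link(p,d,q,e)$ with $\Link(q,e,p,d)$. In these two kinds of states we may thus assume that $p$ is positive. The successors of a closed state of the first four kinds are as follows, where the last column refers to $\Sh(p)$.
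\[
\begin{array}{r@{\ \Rightarrow\ }ll}
\Ask(p,K) & K(\star) & \text{literal}\\
\Ask(p,K) & \Ask\bigl(p0,\lambda\delta_0.\Ask(p1,\lambda\delta_1.K\pair{\delta_0,\delta_1})\bigr) & \lor\\
\Ask(p,K) & \Ask(pi,\lambda\delta.K\pair{i,\delta})\quad\text{for }i=0,1 & \land\\
\Ask(p,K) & \Ask(p\cdot g_p,\lambda\delta.K\pair{g_p,\delta}) & \forall\\
\Ask(p,K) & K(\out) & \exists\\[1ex]
\Cut(p,K,K') & K(\star)\quad\text{and}\quad K'(\star) & \text{atom}\\
\Cut(p,K,K') & \Cut(p0,K_0,\lambda\delta.K'\pair{0,\delta}) & \lor\\
\Cut(p,K,K') & K(\serve\,K') & \exists\\[1ex]
\Play(p,m,\out,K) & \Ask(p\cdot m,K) & \exists\\
\Play(p,m,\serve\,K',K) & \Cut(p\cdot m,K,\lambda\delta.K'\pair{m,\delta}) & \exists\\[1ex]
\Link(p,\pair{d_0,d_1},q,\pair{i,e}) & \Link(pi,d_i,qi,e) & \lor\\
\Link(p,d,q,\pair{(\ell,t),e}) & \Play(p,(0,t),d,K_1) & \exists
\end{array}
\]
The two abbreviations are
\begin{align*}
K_0&=\lambda\delta_0.\Cut\bigl(p1,\ \lambda\delta_1.K\pair{\delta_0,\delta_1},\ \lambda\delta.K'\pair{1,\delta}\bigr),\\
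K_1&=\lambda\delta.\Link\bigl(p\cdot(0,t),\ \delta,\ q\cdot(\ell,t),\ e\bigr).
\end{align*}
A state $\Link(p,\star,q,\star)$ has no successor.

It remains to define the traversal of $\calP$. The \emph{nodes} of $\calP$ are its end roots, its cuts and its witnesses. Enumerate them as $\nu_1,\ldots,\nu_N$ so that each node comes after all nodes that occur properly in it. A cut is said to occur where one of its roots does. A position of $\calP$ \emph{belongs} to the node given by its longest prefix that is a root or a witness.

A \emph{history} $h$ is a sequence of $k\le N$ entries. The $j$-th entry is either a blank $-$ or a pair $(p,d)$. In the second case $p$ is $\nu_j$, or one of its roots if $\nu_j$ is a cut, and $d$ is an answer for the instance of $p$ determined by the earlier entries. Only the last entry may fail to be closed.

A closed history determines the \emph{open} positions of $\calP$ and an answer $d_h(p)$ for each of them. For an entry $(p,d)$, the position $p$ is open and $d_h(p)=d$. For an open position $p$:
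\begin{itemize}
\item if $\Sh(p)$ is a disjunction and $d_h(p)=\pair{d_0,d_1}$, then both $pi$ are open, with the answers $d_i$;
\item if $\Sh(p)$ is a conjunction and $d_h(p)=\pair{i,d}$, then $pi$ is open, with the answer $d$;
\item if $\Sh(p)$ is universal and $d_h(p)=\pair{m,d}$, then $p\cdot g_p$ is open, with the answer $d$.
\end{itemize}
The history also determines an assignment $\mu$ on the universal positions that belong to $\nu_1,\ldots,\nu_k$. An open position $q$ receives the move in $d_h(q)$. Any other position $q$ receives $(0,\dflt)$ if it is a cut position, and $g_{q^\mu}$ if it is an end position. We write $x^h$ for $x^\mu$. By the choice of the enumeration, $\nu_{k+1}^h$ is defined. By induction, $d_h(p)$ is an answer for $p^h$. Note that a leaf $p$ can have a compound answer, since $\Sh(p^h)$ need not be a literal.

If $k<N$, then $\Run(h)$ has one successor, which depends on $\nu=\nu_{k+1}$:
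\[
\begin{array}{ll}
\Ask\bigl(i,\lambda\delta.\Run(h,(i,\delta))\bigr) & \text{if $\nu$ is the end root $i$,}\\[.5ex]
\Cut\bigl(p^h,\lambda\delta.\Run(h,(p,\delta)),\lambda\delta.\Run(h,(p^\bot,\delta))\bigr) & \text{if $\nu$ is the cut $\{p,p^\bot\}$,}\\[.5ex]
\Play\bigl(p^h,(\ell,t^h),d_h(p),\lambda\delta.\Run(h,(\nu,\delta))\bigr) & \text{if $\nu=p\cdot(\ell,t)$ and $p$ is open,}\\[.5ex]
\Run(h,-) & \text{if $\nu=p\cdot(\ell,t)$ and $p$ is not open.}
\end{array}
\]
If $k=N$, its successors are the states $\Link(p^h,d_h(p),q^h,d_h(q))$ for all links $\{p,q\}\in\calP$ with $p$ and $q$ open.

\begin{definition}
A state is \emph{reachable} if it is obtained from $\Run()$ by taking successors. The \emph{result} $\calN$ of the procedure consists of the end roots and of all positions $p\cdot m$, with their prefixes, for which a state $\Play(p,m,\out,K)$ is reachable.
\end{definition}

\begin{lemma}\label{lem:inclusion}
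$\calN\subseteq\calP^\infty$.
\end{lemma}
\begin{proof}
We show by induction that the subexpressions of every reachable state satisfy the following conditions.
\begin{enumerate}
\item For each $\Play(p,m,\ldots)$ we have $p\cdot m\in\calP^\infty$.
\item For each $\Link(p,d,q,e)$ we have $\{p,q\}\in\calP^\infty$.
\item For each answer $\pair{m,d}$ for a universal cut position $q$ we have $q^\bot\cdot m\in\calP^\infty$.
\end{enumerate}
These conditions concern positions and moves only. They are preserved when answers are substituted for answer variables, so it suffices to consider the subexpressions that a transition creates.

The transitions from $\Ask$ and $\Cut$ and the first transition from $\Play$ create none of the above kinds. The second transition from $\Play$ creates the answer $\pair{m,\delta}$ for $p^\bot$. Condition~3 for it is condition~1 for the old state.

The first transition from $\Link$ is a link expansion. For the second, link expansion gives $\{p\cdot g_q,\ q\cdot g_q\}\in\calP^\infty$. If $q$ is an end position, then $(\ell,t)=g_q$ and we are done. Otherwise condition~3 allows us to instantiate this link with $\sub{q}{(\ell,t)}$. As $p$ and $q$ are ground and different, the result is $\{p\cdot(0,t),\ q\cdot(\ell,t)\}$. This gives conditions~1 and~2.

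Finally consider $\Run(h)$, with assignment $\mu$. For each cut position $q\in\dom(\mu)$, either $\mu(q)=(0,\dflt)$, or $(q^h)^\bot\cdot\mu(q)\in\calP^\infty$ by condition~3. So all the substitutions in Lemma~\ref{lem:instance} are instantiation steps. Hence $x^h\in\calP^\infty$ for every $x\in\calP$ for which it is defined, and the successors of $\Run(h)$ satisfy conditions~1 and~2.
\end{proof}

\subsection{Reducibility}

A closed state \emph{terminates} if no infinite sequence of successors starts from it. A state has finitely many successors, so a terminating state generates a finite tree.

\begin{definition}
Let $A$ be a ground formula. Let $D$ assign a set $D(p)$ of closed answers for $p$ to every ground position $p$ with formula $A$ or $\dual{A}$. A closed task $K$ for $p$ is \emph{$D$-good} if $K(d)$ terminates for all $d\in D(p)$. We call $D$ a \emph{candidate} for $A$ if all states of the following forms terminate:
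\begin{description}
\item[(C1)] $\Link(p,d,q,e)$ with $d\in D(p)$ and $e\in D(q)$;
\item[(C2)] $\Cut(p,K,K')$ with $K$ and $K'$ $D$-good;
\item[(C3)] $\Ask(p,K)$ with $K$ $D$-good.
\end{description}
The set $\calV(t)$ of \emph{values} of a ground term $t$ is defined by induction on its type. For type $\iota$ it is a singleton. For type $o$ it is the set of candidates for $t$. For type $\sigma\to\tau$ it is the set of functions that map each pair $(s,a)$, with $s$ a ground term of type $\sigma$ and $a\in\calV(s)$, to an element of $\calV(t\,s)$.
\end{definition}

The formulas $A$ and $\dual{A}$ have the same candidates.

\begin{lemma}\label{lem:rigid}
If $t=h\,t_1\ldots t_k$ is ground and $h$ is a non-logical constant or an eigenvariable, then $t$ has a value.
\end{lemma}
\begin{proof}
We use induction on the type of $t$. Type $\iota$ is trivial. For type $o$ put $D(p)=\{\star\}$. The states in (C1) have no successors, and those in (C2) and (C3) have only successors $K(\star)$ with $K$ $D$-good. For a function type, map $(s,a)$ to the value constructed for $t\,s$.
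\end{proof}

We call the value just constructed \emph{standard}.

\begin{lemma}\label{lem:or}
Let $D_0,D_1$ be candidates for $B_0,B_1$. The following $D$ is a candidate for $B_0\lor B_1$:
\begin{align*}
D(p)&=\{\pair{d_0,d_1}\mid d_0\in D_0(p0),\ d_1\in D_1(p1)\} &&\text{if $p$ is a disjunction,}\\
D(q)&=\{\pair{i,d}\mid i\in\{0,1\},\ d\in D_i(qi)\} &&\text{if $q$ is a conjunction.}
\end{align*}
\end{lemma}
\begin{proof}
(C1) follows from (C1) for $D_i$.

For (C2), the task $\lambda\delta.K'\pair{i,\delta}$ is $D_i$-good for $i=0,1$. For every $d_0\in D_0(p0)$, the task $\lambda\delta_1.K\pair{d_0,\delta_1}$ is $D_1$-good. So $K_0$ is $D_0$-good by (C2) for $D_1$, and the successor terminates by (C2) for $D_0$.

For (C3) at a disjunction, argue in the same way, using (C3) for $D_1$ and then for $D_0$. At a conjunction, the task $\lambda\delta.K\pair{i,\delta}$ is $D_i$-good, and (C3) for $D_i$ applies to the $i$-th successor.
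\end{proof}

\begin{lemma}\label{lem:exists}
Let $f\in\calV(\lambda x.B)$. The following $D$ is a candidate for $\exists x\,B$.
\begin{itemize}
\item For universal $q$, the set $D(q)$ consists of the answers $\pair{(\ell,t),d}$ such that $d\in f(t,a)(q\cdot(\ell,t))$ for some $a\in\calV(t)$.
\item For existential $p$, the set $D(p)$ consists of the closed answers $d$ such that $\Play(p,(\ell,t),d,L)$ terminates for every ground move $(\ell,t)$, every $a\in\calV(t)$ and every $f(t,a)$-good task $L$ for $p\cdot(\ell,t)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (C1), let $d\in D(p)$, and let $\pair{(\ell,t),e}\in D(q)$ by virtue of the value $a$. The task $K_1$ is $f(t,a)$-good by (C1) for $f(t,a)$. So the successor $\Play(p,(0,t),d,K_1)$ terminates by the definition of $D(p)$.

For (C2) it suffices to show $\serve\,K'\in D(p)$. Let $m=(\ell,t)$, $a$ and $L$ be as in the definition of $D(p)$. The successor of $\Play(p,m,\serve\,K',L)$ is $\Cut(p\cdot m,L,\lambda\delta.K'\pair{m,\delta})$. Its second task is $f(t,a)$-good, since $d\in f(t,a)(p^\bot\cdot m)$ implies $\pair{m,d}\in D(p^\bot)$. It terminates by (C2) for $f(t,a)$.

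For (C3) at an existential position $p$, it suffices to show $\out\in D(p)$. This holds because $\Ask(p\cdot m,L)$ terminates by (C3) for $f(t,a)$. At a universal end position $q$, the variable $\alpha_q$ is ground. Let $a$ be its standard value. Then $\lambda\delta.K\pair{g_q,\delta}$ is $f(\alpha_q,a)$-good, and (C3) for $f(\alpha_q,a)$ applies.
\end{proof}

These lemmas provide values for all constants. Non-logical constants receive their standard values, $\lor$ and $\exists_\sigma$ receive the functions given by Lemmas~\ref{lem:or} and~\ref{lem:exists}, and $\neg$ maps $(A,D)$ to $D$.

An \emph{environment} $\rho$ maps variables to pairs $(s,a)$ with $s$ ground and $a\in\calV(s)$. Here eigenvariables are treated as unanalysed symbols. We write $t\rho$ for the result of substituting the first components in $t$. The value $\sem{t}\rho\in\calV(t\rho)$ is the one just described for a constant and the second component of $\rho(x)$ for a variable $x$. For the other terms put
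\[
\sem{t\,u}\rho=(\sem{t}\rho)(u\rho,\sem{u}\rho),\qquad
(\sem{\lambda x.t}\rho)(s,a)=\sem{t}\rho[x\mapsto(s,a)].
\]
An induction on $t$ gives
\begin{equation}\label{eq:subst}
\sem{t\sub{x}{u}}\rho=\sem{t}\rho[x\mapsto(u\rho,\sem{u}\rho)].
\end{equation}
So $\sem{\cdot}$ respects $\beta$-conversion. It respects $\eta$ because values of function type are functions, and it respects $\neg\neg A=A$ because $\sem{\dual{A}}\rho=\sem{A}\rho$.

\begin{lemma}\label{lem:termination}
For every plain pre-proof $\calP$, the state $\Run()$ terminates.
\end{lemma}
\begin{proof}
Let $h$ be a closed history with assignment $\mu$. Let $\rho$ be an environment that maps $\alpha_q$, for each $q\in\dom(\mu)$, to the term of $\mu(q)$ and a value of this term. Say that $\rho$ \emph{fits} $h$ if
\[
d_h(p)\in(\sem{\Sh(p)}\rho)(p^h)\qquad\text{for every open position }p.
\]

Suppose that $\rho$ fits $h$, that $p$ is a position of the next node, and that $d\in(\sem{\Sh(p)}\rho)(p^h)$. We claim that an extension of $\rho$ fits $h,(p,d)$. Go through the positions that belong to the next node, parents before children. At an open disjunction or conjunction, the condition passes to the open children by the definition in Lemma~\ref{lem:or}. At an open universal position $q$ with the answer $\pair{(\ell,t),d'}$, the definition in Lemma~\ref{lem:exists} supplies a value $a$ of $t$. Put $\rho(\alpha_q)=(t,a)$; then the condition passes to $q\cdot g_q$ by~\eqref{eq:subst}. The variables of the positions that are not open receive standard values. This proves the claim. Using standard values only, $\rho$ can also be extended to fit $h,-$.

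We now show by induction on $N-|h|$ that $\Run(h)$ terminates whenever some $\rho$ fits $h$. If $|h|=N$, the two leaves of a link have dual formulas and hence the same candidate. So all successors terminate by (C1).

Let $|h|<N$. By the claim and the induction hypothesis, the task $\lambda\delta.\Run(h,(p,\delta))$ is $\sem{\Sh(p)}\rho$-good for each position $p$ of the next node. If this node is an end root or a cut, the successor terminates by (C3) or (C2).

Suppose that it is a witness $p\cdot(\ell,t)$ with $p$ open and $\Sh(p)=\exists x\,B$. Put $f=\sem{\lambda x.B}\rho$ and $a=\sem{t}\rho$. By~\eqref{eq:subst}, the task is $f(t^h,a)$-good. Since $d_h(p)\in(\sem{\exists x\,B}\rho)(p^h)$, the successor terminates by the definition in Lemma~\ref{lem:exists}. If $p$ is not open, the induction hypothesis applies to $h,-$.

The empty environment fits the empty history.
\end{proof}

\subsection{Weak Normalization}

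By Lemma~\ref{lem:termination}, the result $\calN$ is finite and is therefore a cut-free pre-proof. So far we have not used that $\Dp(\calP)$ is a tautology.

\begin{lemma}\label{lem:correct}
If $\calP$ is a plain expansion proof, then $\calN$ is an expansion proof.
\end{lemma}
\begin{proof}
Suppose that a propositional valuation $v$ falsifies $\Dp_\calN(i)$ for $i=1,\ldots,n$. Let $H$ be the set of end positions $p$ for which $v$ falsifies $\Dp_\calN(p)$. Call a state \emph{faithful} if its subexpressions satisfy the following conditions.
\begin{enumerate}
\item For each $\Ask(p,K)$, and each answer $\out$ for $p$, we have $p\in H$.
\item For each answer $\star$ for $p$, the literal $\Sh(p)$ is false under $v$.
\end{enumerate}
The state $\Run()$ is faithful. We show that every faithful reachable state has a faithful successor, which contradicts Lemma~\ref{lem:termination}.

For $\Ask(p,K)$ this follows from $p\in H$ and the definition of $\Dp_\calN$. At a conjunction we choose a child that is in $H$. For $\Cut$ on an atom we choose the side whose literal is false. The other transitions from $\Cut$ create no subexpression to which the conditions apply.

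For $\Play(p,m,\out,K)$ we have $p\in H$. Since the state is reachable, $p\cdot m\in\calN$, so $p\cdot m\in H$. The other transition from $\Play$ and the transitions from $\Link$ preserve faithfulness trivially. A state $\Link(p,\star,q,\star)$ is not faithful, because two dual literals are not both false.

If $|h|<N$, the successor of $\Run(h)$ is faithful because the end roots are in $H$. Let $|h|=N$. We must show that some link of $\calP$ has two open leaves. Otherwise there is a valuation $v'$ that falsifies the formulas of all open leaves. The construction of a reachable history ensures that the following positions are open:
\begin{itemize}
\item all end roots and one root of every cut;
\item both children of an open disjunction and one child of an open conjunction;
\item the generic child of an open universal position;
\item all witnesses of an open existential position.
\end{itemize}
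By induction from the leaves, $v'$ falsifies $\Dp_\calP(p)$ for every open $p$. So $v'$ falsifies $\Dp(\calP)$, a contradiction.
\end{proof}

\begin{theorem}[Weak Normalization]\label{thm:wn}
Let $\calP$ be a plain expansion proof of a sequent $\Gamma$ of simple type theory.
\begin{enumerate}
\item The procedure of Section~\ref{sec:strategy} terminates and returns a cut-free expansion proof $\calN\subseteq\calP^\infty$ of $\Gamma$.
\item Every fair sequence of instantiations and link expansions that starts with $\calP$ reaches, after finitely many steps, an expansion proof to which deletion applies.
\end{enumerate}
In particular, $\calP$ reduces to a cut-free expansion proof of $\Gamma$.
\end{theorem}
\begin{proof}
The first part is Lemmas~\ref{lem:inclusion}, \ref{lem:termination} and~\ref{lem:correct}. Since $\calN$ is finite, every fair sequence has a member $\calQ\supseteq\calN$. By monotonicity, $\Dp_\calQ(1),\ldots,\Dp_\calQ(n)$ is a tautology.
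\end{proof}

Together with Theorems~\ref{thm:completeness} and~\ref{thm:soundness}, this yields cut-elimination for {\LK} in simple type theory. The latter implies the consistency of higher-order arithmetic by elementary means~\cite{Takeuti}. By G\"odel's second incompleteness theorem, Theorem~\ref{thm:wn} is therefore not provable in higher-order arithmetic. In particular, no induction on natural-number ranks and degrees that can be formalized there replaces Lemma~\ref{lem:termination}.

For first-order theorems, the result describes the Herbrand content of a higher-order proof.

\begin{corollary}
If $\Gamma$ is first-order, then $\Gamma$ has a cut-free expansion proof each of whose positions is obtained from an end position of $\calP$ by finitely many substitutions $\sub{q}{m}$, where $q^\bot\cdot m\in\calP^\infty$ or $m=(0,\dflt)$.
\end{corollary}
\begin{proof}
The literal at an end leaf of $\calP$ has a constant as its head and so remains a literal under all substitutions. Hence link expansion never applies to a link with an end position. Every end position of $\calP^\infty$ thus arises by instantiation alone. Now take $\calN$.
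\end{proof}

\subsection{Confluence}

An instantiation or link expansion that is available in a pre-proof is available in every larger one. So if $\calP$ reduces to $\calQ_1$ and to $\calQ_2$ by these steps, then both reduce to $\calQ_1\cup\calQ_2$. The two steps are therefore confluent, and every cut-free reduct of $\calP$ is contained in the end part of $\calP^\infty$. This end part can be infinite; the first-order phenomenon is described in~\cite{ACHW}.

The finite result depends on the moment of deletion, but this moment can be chosen canonically. By Theorem~\ref{thm:wn}, there is a first round after which deletion applies. The cut-free proof obtained then depends only on $\calP$, and not on an order of the cuts. Alternatively, one can take the union of the results $\calN$ over the finitely many enumerations of the nodes. This is also a canonical cut-free proof, and computing it requires no tautology test.

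\subsection{Special Constants}

We finally show why the method of the $\varepsilon$-calculus has to be given up. We use Shoenfield's form of it~\cite[Chapter~4]{Shoenfield}, in which the quantifiers are retained. Every closed existential formula $G=\exists x\,A$ has a \emph{special constant} $\varepsilon_G$. A proof is a tautological derivation from axioms
\[
G\to A\sub{x}{\varepsilon_G}\qquad\text{and}\qquad A\sub{x}{t}\to G.
\]
We record an axiom of the second kind as the \emph{pair} $(G,t)$. Such a proof resembles an expansion proof in which all universal positions with the same formula share their eigenvariable.

In first-order logic a Herbrand disjunction is found by repeatedly replacing a constant $\varepsilon_G$ by a term $t$ with a pair $(G,t)$. The replacement also acts inside the subscripts of other special constants. We allow it in its most liberal form. Start with the pairs of a proof and its instances of the end-sequent. Their \emph{replacement closure} is the least set that contains them and is closed under replacing $\varepsilon_G$ by $t$ throughout one of its elements, where $(G,t)$ is in the set or $t=\dflt$.

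\begin{theorem}\label{thm:special}
There is a second-order proof with special constants of a first-order sequent whose replacement closure contains no Herbrand disjunction.
\end{theorem}
\begin{proof}
Take $\Gamma$, $M$, $F$ and $T$ from Example~\ref{ex:main}, with $a$, $b$ and $\dflt$ different. Put $G(U,V)=\exists y\,M(U,V,y)$ and $E(U)=\exists Z\,\dual{G(U,Z)}$, so that $F=\exists X\,\dual{E(X)}$. Let
\[
\alpha=\varepsilon_F,\qquad \zeta=\varepsilon_{E(T)},\qquad
u=\varepsilon_{G(\alpha,\alpha)},\qquad w=\varepsilon_{G(\alpha,T)}.
\]
We use the axioms of the first kind for these four constants, the instance $Pu\land Qw$, and the pairs
\[
(F,T),\quad (E(\alpha),\alpha),\quad (E(\alpha),T),\quad (G(T,\zeta),a),\quad (G(T,\zeta),b).
\]
This is a proof. Assume $Pa$ and $Qb$. If $F$ is false, then $T$ is true, so the last two pairs give $G(T,\zeta)$. This gives $\dual{E(T)}$, and the first pair gives $F$. So $F$ holds in any case. Then $\dual{E(\alpha)}$ holds, and the second and third pair give $G(\alpha,\alpha)$ and $G(\alpha,T)$. Hence $M(\alpha,\alpha,u)$ and $M(\alpha,T,w)$. As $\alpha$ is true and $T$ is false, $Pu\land Qw$ follows.

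Every pair in the closure is one of
\[
(F,T),\quad (E(U),U),\quad (E(U),T),\quad (G(T,V),a),\quad (G(T,V),b)
\]
with $U\in\{\alpha,T,\dflt\}$ and $V\in\{\zeta,T,\dflt\}$. Indeed, only the special constants $\alpha$ and $\zeta$ occur in these pairs, and the list offers only $T$ as a witness for $F$ and for $E(T)$.

Every instance $Ps\land Qt$ in the closure satisfies one of three conditions:
\begin{enumerate}
\item $s=t$;
\item $s=\dflt$ or $t=\dflt$;
\item $s=\varepsilon_{G(U,U)}$ and $t=\varepsilon_{G(U,T)}$ with $U\in\{\alpha,\dflt\}$.
\end{enumerate}
The initial instance satisfies the third, and the first two are preserved by every replacement. In the third case, replacing $\alpha$ by $T$ leads to the first case, and replacing $\alpha$ by $\dflt$ stays in the third. There are no pairs for $G(U,U)$ or $G(U,T)$ when $U\ne T$. So $s$ and $t$ themselves can only be replaced by $\dflt$, which leads to the second case.

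Thus $Pa\land Qb$ is not in the closure. The valuation in which $Pa$ and $Qb$ are the only true atoms falsifies $\dual{P}a$, $\dual{Q}b$ and every instance in the closure.
\end{proof}

The substitution of $T$ for $\alpha$ identifies $u$ and $w$ before either can receive a witness. In Example~\ref{ex:reduction} the labels keep them apart. The effect is akin to that of Girard's operator $J$, which destroys normalization by testing two instances of type variables for equality~\cite{GirardThesis,HM}.

\section{Conclusion}

We have proved cut-elimination for expansion proofs in simple type theory, the logic for which they were introduced. Substitution of witnesses for eigenvariables and expansion of links suffice, under every fair strategy. A terminating procedure finds the necessary steps directly from the expansion proof. Identifying eigenvariables by their formulas, which is harmless in first-order logic, already loses witnesses in second-order logic.

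Two questions remain open. The first is whether the higher-order reduction stays weakly normalizing if each cut must be discarded as soon as it has been used, as in~\cite{HW,AHW}. The second is whether the result extends to type theory with extensionality, where a link would have to connect formulas that are equivalent but not identical.

\end{document}
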